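\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ucp}{u_{\CP^2}}
\newcommand{\ucpbar}{u_{\ol{\CP^2}}}
\newcommand{\utop}{u_{\CP^2}^{\mathrm{top}}}
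\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Genus one knots with prescribed $\CP^2$-slicing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\in\{1,2,\dots,\infty\}$ we find a knot of Seifert genus one with $\CP^2$-slicing number $m$ and $\ol{\CP^2}$-slicing number $n$. We also find topologically slice knots for which both numbers are finite and arbitrarily large, and we realize every possible pair of smooth and topological $\CP^2$-slicing numbers. These results answer questions of Kjuchukova, Miller, Ray and Sakall{\i}. We also extend their double branched cover obstruction from $\#^k\CP^2$ to every positive definite $4$-manifold with trivial first homology.
\end{abstract}

\maketitle

\section{Introduction}

A knot that bounds no smooth disk in the $4$-ball may still bound one in a larger $4$-manifold. Definite manifolds are of particular interest here, since slicing in them has been proposed as a way to detect exotic smooth structures~\cite{MP}. For a closed $4$-manifold $W$, let $W^\times$ be the complement of an open ball. A knot $K\subseteq S^3=\partial W^\times$ is \emph{$H$-slice} in $W$ if it bounds a smooth null-homologous disk in $W^\times$. Kjuchukova, Miller, Ray and Sakall{\i}~\cite{KMRS} studied the \emph{$\CP^2$-slicing number}
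\[\ucp(K)=\min\{k\mid K\text{ is $H$-slice in }\#^k\CP^2\}\in\Z_{\geq0}\cup\{\infty\},\]
together with $\ucpbar(K)=\ucp(\ol K)$ and the locally flat analogue $\utop(K)$.

Their main obstruction \cite[Theorem~1.1]{KMRS} applies when $\sigma(K)=0$ and $K$ is $H$-slice in $\#^k\CP^2$. It says that the double branched cover $\Sigma_2(K)$ then has a positive definite filling of \emph{half-integer surgery type}, meaning that the intersection form has a matrix $\left[\begin{smallmatrix}2I&I\\I&*\end{smallmatrix}\right]$ with $k\times k$ blocks. The proof uses the standard handle decomposition of $\#^k\CP^2$. We begin by showing that only the homology of the ambient manifold matters. Call a closed, smooth $4$-manifold $W$ \emph{positive} if $H_1(W;\Z)=0$ and its intersection form is positive definite, possibly of rank zero.

\begin{theorem}\label{thm:cover}
Let $K$ be $H$-slice in a positive manifold $W$ with $b_2(W)=k$. Then $\Sigma_2(K)$ bounds a smooth $4$-manifold $X$ with $H_1(X;\Z/2)=0$, $b_2(X)=2k$ and $\sigma(X)=2k+\sigma(K)$, whose intersection form is of half-integer surgery type.
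\end{theorem}

Brod~\cite{Brod} recently derived new obstructions to $H$-sliceness from the half-integer surgery filling, and asked whether they persist for exotic smooth structures on $\#^k\CP^2$. Theorem~\ref{thm:cover} provides the filling in that setting.

The principal application in \cite[Theorem~1.2]{KMRS} is that $\ucp$ and $\ucpbar$ can be finite and arbitrarily large at the same time. The examples have large genus, and the two numbers are only estimated. Problem~1.6 of that paper asks for knots realizing each pair of values. Problem~1.8 asks whether $\ucp$ takes arbitrarily large finite values on knots of genus one, where the largest value obtained was three. Our main result settles both problems.

\begin{theorem}\label{thm:main}
For all $m,n\in\{1,2,\dots,\infty\}$ there is a knot $K$ of Seifert genus one with $\ucp(K)=m$ and $\ucpbar(K)=n$. Moreover, $K$ is not $H$-slice in any positive manifold with $b_2<m$, and $\ol K$ is not $H$-slice in any positive manifold with $b_2<n$.
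\end{theorem}

Either number vanishes exactly when $K$ is slice, so the only other possible pair is $(0,0)$. For finite $m$ and $n$, our knot bounds a plumbing of two twisted annuli, each tied in a connected sum of torus knots. The construction has $m+n-2$ integer parameters, and almost every choice of them in a large box works.

Problem~1.9 of \cite{KMRS} concerns the set $X(K)$ of pairs $(i,j)$ for which $K$ is $H$-slice in $i\CP^2\#j\ol{\CP^2}$. For a genus one knot this set contains $(1,1)$ by work of Livingston~\cite{LivNull}, so it is determined by $\ucp(K)$ and $\ucpbar(K)$. Theorem~\ref{thm:main} and the slice stevedore knot therefore give the following.

\begin{corollary}
A subset of $\Z_{\geq0}^2$ equals $X(K)$ for some genus one knot $K$ if and only if it contains $(1,1)$ and is closed under increasing either coordinate.
\end{corollary}

\subsection{Smooth and topological slicing}
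The authors of \cite{KMRS} also asked for topologically slice knots with both slicing numbers finite and large. Our method produces these.

\begin{theorem}\label{thm:topslice}
Let $n\geq1$.
\begin{enumerate}
\item There is a topologically slice knot $K$ of genus one with $\ucp(K)=n$ and $\ucpbar(K)<\infty$.
\item There is a topologically slice knot $K$ of genus two with $n\leq\ucp(K)<\infty$ and $n\leq\ucpbar(K)<\infty$.
\end{enumerate}
\end{theorem}

The pairs of distinct finite values of $(\utop,\ucp)$ found in \cite{KMRS} are $(0,1)$, $(1,2)$ and $(1,3)$, and Problem~1.7 there asks for all pairs.

\begin{theorem}\label{thm:pairs}
For all $0\leq m\leq n\leq\infty$ there is a knot $K$ with $\utop(K)=m$ and $\ucp(K)=n$.
\end{theorem}

Theorem~\ref{thm:pairs} is a short deduction from a recent preprint of Daemi, Liu and Miller Eismeier~\cite{DLM} on instanton homology. None of our other results depends on that work.

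\subsection{Connection with other work}
The difficulty in genus one comes from sums of squares. For the pretzel knots of \cite{KMRS}, Donaldson's theorem requires a certain integer to be a sum of $k$ squares, which is no condition once $k\geq4$. No topological invariant can help, since for genus one knots $\utop$ is either infinite or at most $4$ \cite[Proposition~1.5]{KMRS}. It was suggested in \cite{KMRS} that $\ucp(P(p,-p-2k,r))=k$ nonetheless. Example~\ref{ex:pretzel} shows that this fails for every $k\geq4$.

We use the knot Floer invariants $V_j$ to control \emph{which} squares can occur. The use of correction terms to constrain definite fillings goes back to Ozsv\'ath and Szab\'o~\cite{OSd}. The applications closest to ours are those of Borodzik and Livingston~\cite{BL} to cuspidal curves, of Golla and Scaduto~\cite{GS} to fillings of surgeries, and of Qin~\cite{Qin} to slice disks. The idea that the $V_j$ can determine a lattice vector appears in the work of Greene~\cite{Greene} and McCoy~\cite{McCoy} on changemakers, which exploits cases of equality. We have only inequalities, and we make up for this by choosing the knots generically.

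\subsection{Some open questions}
We have not been able to prescribe both slicing numbers exactly for topologically slice knots.

\begin{problem}
Is every pair of positive integers equal to $(\ucp(K),\ucpbar(K))$ for some topologically slice knot $K$?
\end{problem}

Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil. It is conjectured in \cite{KMRS} that $\ucp(\#^jD)=j$. The proof of Theorem~\ref{thm:pairs} gives $\ucp(\#^jD)\geq j/2$, but we do not prove the conjecture.

\subsection*{Outline}
Section~\ref{sec:background} collects background, and Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}. In Section~\ref{sec:lattice} we develop an obstruction for plumbings of knotted annuli. It is applied in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:topslice} and~\ref{thm:pairs} are proved in Section~\ref{sec:top}.

\subsection*{Conventions}
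Manifolds are compact, connected and oriented, and smooth unless stated otherwise. The mirror of $K$ is $\ol K$. The trefoil $T_{2,3}$ is right-handed and has signature $-2$. We write $N_n(L)$ for the trace of $n$-surgery on a knot $L$. The lattice $\Z^r$ has the standard form, and $z^\perp\subseteq\Z^r$ is the orthogonal complement of $z$. A lattice vector $c$ is \emph{characteristic} if $c\cdot x\equiv x^2\pmod 2$ for all $x$. Zero counts as a square.

\section{Background and elementary observations}\label{sec:background}

\subsection{Disks from genus one surfaces}
All our upper bounds in genus one come from the following standard construction.

\begin{lemma}\label{lem:surger}
Let $\gamma$ be a nonseparating curve on a genus one Seifert surface $F$ for $K$. If $\gamma$ bounds a disk in $W^\times$ over which its surface framing extends, then $K$ is $H$-slice in $W$. This happens in particular if $\gamma$ has knot type $\ol L$ and framing $-n$, and $N_n(L)$ embeds in $W$. The same holds in the locally flat category.
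\end{lemma}

\begin{proof}
Replace a neighborhood of $\gamma$ in $F$ by two parallel copies of the disk, and push the interior of the result into $W^\times$. The two copies are oppositely oriented, so the new disk is null-homologous. Given an embedded trace, delete its $0$-handle to form $W^\times$ and use the core of its $2$-handle.
\end{proof}

\begin{example}\label{ex:pretzel}
Let $p,r$ be odd and $k\geq1$. With the conventions of \cite{KMRS}, the standard Seifert surface of $P(p,-p-2k,r)$ contains a nonseparating unknot with framing $-k$. Write $k=4i+j$ with $0\leq j\leq3$. The connected sum of $i$ conics and $j$ lines is a sphere of square $k$ in $\#^{i+j}\CP^2$. Hence
\[\ucp(P(p,-p-2k,r))\leq k-3\lfloor k/4\rfloor.\]
\end{example}

\begin{example}\label{ex:torus}
For $w=(w_1,\dots,w_r)\in\Z_{>0}^r$, put $T_w=\#_{i=1}^rT_{w_i,w_i+1}$. Then $N_{|w|^2}(T_w)$ embeds in $\#^r\CP^2$ in the homology class $w$. Indeed, outside a small ball, $n$ concurrent lines in $\CP^2$ form $n$ disjoint disks. They meet the boundary of the ball in the torus link $T_{n,n}$. Adding $n-1$ bands gives one disk of degree $n$ bounded by $T_{n,n+1}$. Now take connected sums.
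\end{example}

\begin{definition}
Let $J,J'$ be reversible knots and let $a,b\geq1$. We write $K(J,a;J',b)$ for the boundary of any plumbing of two annuli, the first with core $\ol J$ and framing $-a$, and the second with core $J'$ and framing $b$.
\end{definition}

As usual, the annuli in a plumbing lie on opposite sides of a sphere and meet in a square on it. The knot $K(J,a;J',b)$ has Seifert matrix $\left[\begin{smallmatrix}-a&1\\0&b\end{smallmatrix}\right]$ for suitable orientations, so its signature is zero. Its mirror has the form $K(J',b;J,a)$. Lemma~\ref{lem:surger} and Example~\ref{ex:torus} give
\begin{equation}\label{eq:upper}
\ucp\big(K(T_w,|w|^2;J',b)\big)\leq r\qquad\text{for }w\in\Z_{>0}^r.
\end{equation}

\subsection{Correction terms}
A knot $L$ has integer concordance invariants $V_0(L)\geq V_1(L)\geq\dots\geq0$. We use three facts about them and about the correction term $d$.

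First, if a negative definite manifold $U$ has boundary a rational homology sphere, then $c_1(\mathfrak s)^2+b_2(U)\leq4d(\partial U,\mathfrak s)$ for every spin$^c$ structure $\mathfrak s$ on $U$ \cite[Theorem~9.6]{OSd}. The invariant $d$ is additive under connected sum and changes sign with the orientation.

Second, let $n>0$, and suppose that $c_1(\mathfrak s)$ evaluates to $x$ on a generator of $H_2(N_n(L))$, with $|x|\leq n$. Then by \cite[Proposition~1.6]{NW},
\begin{equation}\label{eq:NW}
4d(S^3_n(L),\mathfrak s)=\frac{x^2}{n}-1-8V_{(n-|x|)/2}(L).
\end{equation}

Third, let $L$ be a connected sum of positive torus knots $T_{a_i,b_i}$ of genera $g_i$. Let $R_i(x)$ count the elements smaller than $x$ in the semigroup $a_i\Z_{\geq0}+b_i\Z_{\geq0}$. Then by \cite[Sections~4 and~5]{BL},
\begin{equation}\label{eq:BL}
V_j(L)=\min\Big\{\sum_iR_i(g_i-j_i)\ \Big|\ j_i\in\Z,\ \sum_ij_i=j\Big\}.
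\end{equation}
For example, $V_0=V_1=1$ for $T_{2,3}\#T_{2,3}$.

\begin{proposition}\label{prop:traces}
Let $M$ be a closed $4$-manifold with $b_1(M)=0$ and $b^-(M)=g\geq0$. Suppose that $M$ contains disjoint traces
\[N_{n_0}(L_0),\ N_{-n_1}(\ol{L_1}),\ \dots,\ N_{-n_g}(\ol{L_g}),\]
with all $n_s>0$, carrying classes $h_0,\dots,h_g$. Let $c\in H_2(M)/\mathrm{Tors}$ be characteristic, with $|c\cdot h_s|\leq n_s$ for all $s$. Put $j_s=(n_s-|c\cdot h_s|)/2$. Then
\[8V_{j_0}(L_0)\leq c^2-\sigma(M)+8\sum_{s=1}^gV_{j_s}(L_s).\]
\end{proposition}

\begin{proof}
Join the traces along arcs, and let $U$ be the complement of the resulting boundary connected sum. Then $U$ is positive definite and $\sigma(M)=b_2(U)+1-g$. Choose a spin$^c$ structure on $M$ whose first Chern class is dual to $c$ modulo torsion. With $x_s=c\cdot h_s$, the restriction of this class to $U$ has square
\[c_U^2=c^2-\frac{x_0^2}{n_0}+\sum_{s\geq1}\frac{x_s^2}{n_s}.\]
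The boundary of $-U$ is the connected sum of $S^3_{n_0}(L_0)$ and the manifolds $-S^3_{n_s}(L_s)$ for $s\geq1$. By \eqref{eq:NW},
\[-c_U^2+b_2(U)\leq\frac{x_0^2}{n_0}-1-8V_{j_0}(L_0)-\sum_{s\geq1}\Big(\frac{x_s^2}{n_s}-1-8V_{j_s}(L_s)\Big),\]
which rearranges to the statement.
\end{proof}

\begin{definition}
Let $v\neq0$ be a vector in a positive definite unimodular lattice $\Lambda$, and let $\delta\geq0$. We say that $v$ \emph{$\delta$-dominates} a knot $L$ if
\[8V_{(v^2-|c\cdot v|)/2}(L)\leq c^2-\rk\Lambda+8\delta\]
for every characteristic $c\in\Lambda$ with $|c\cdot v|\leq v^2$.
\end{definition}

\begin{example}\label{ex:dominate}
By Example~\ref{ex:torus} and Proposition~\ref{prop:traces} with $g=0$, a vector $w\in\Z^r_{>0}$ $0$-dominates $T_w$. This remains true if signs of entries of the vector are changed. Also, every nonzero vector of $\Z^r$ $V_0(L)$-dominates $L$, since characteristic vectors of $\Z^r$ have square at least $r$.
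\end{example}

\subsection{Generic parameters}\label{sec:generic}
Our knots depend on a fixed number of integers chosen from $[\mu,2\mu]$, where $\mu$ is large. A quantity is \emph{bounded} if it has a bound independent of $\mu$, of these integers, and of any choices made. A statement holds for \emph{generic} parameters if the proportion of tuples for which it fails tends to zero as $\mu\to\infty$. Finitely many such statements can thus be arranged at once.

A fixed nonzero integer polynomial is nonzero at generic parameters. We also need the following case of the quantitative Hilbert irreducibility theorem, obtained by applying it to $y^2-f$. See \cite{Cohen} or \cite[Chapter~13]{Serre}.

\begin{theorem}\label{thm:HIT}
If $f\in\Z[x_1,\dots,x_d]$ is not a square in $\Q[x_1,\dots,x_d]$, then $f(x)$ is a square for only $o(\mu^d)$ integer points $x\in[-2\mu,2\mu]^d$.
\end{theorem}

There are finitely many integer polynomials of bounded degree with bounded coefficients. Both facts therefore apply to all such polynomials simultaneously.

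\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

\begin{reptheorem}{thm:cover}
Let $K$ be $H$-slice in a positive manifold $W$ with $b_2(W)=k$. Then $\Sigma_2(K)$ bounds a smooth $4$-manifold $X$ with $H_1(X;\Z/2)=0$, $b_2(X)=2k$ and $\sigma(X)=2k+\sigma(K)$, whose intersection form is of half-integer surgery type.
\end{reptheorem}

\begin{proof}
Let $\Delta\subseteq W^\times$ be a null-homologous disk bounded by $K$. Then $H_1(W^\times\smallsetminus\Delta)\cong\Z$, and we let $f\colon X\to W^\times$ be the double cover branched along $\Delta$. The transfer $f^!$ satisfies $f_*f^!=2$ and $f^!x\cdot y=x\cdot f_*y$. With $\Z/2$ coefficients there is an exact sequence of simplicial chain complexes
\[0\to C_*(W^\times,\Delta)\xrightarrow{f^!}C_*(X)\xrightarrow{f_*}C_*(W^\times)\to0.\]
The disk is contractible and $W^\times$ has no homology in odd degrees. Hence $H_1(X;\Z/2)=0$, and we have an exact sequence
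\begin{equation}\label{eq:smith}
0\to H_2(W;\Z/2)\xrightarrow{f^!}H_2(X;\Z/2)\xrightarrow{f_*}H_2(W;\Z/2)\to0.
\end{equation}
The group $H_1(X)$ has odd order, as does its quotient $H_1(X,\partial X)$. By duality the torsion of $H_2(X)$ has odd order too. Put $L=H_2(X)/\mathrm{Tors}$ and $E=H_2(W)$. Then $L/2L=H_2(X;\Z/2)$, so $b_2(X)=2k$.

The map $f^!\colon E\to L$ is injective modulo $2$ by \eqref{eq:smith}, and modulo every odd prime because $f_*f^!=2$. Thus $L/f^!E$ is free of rank $k$. By \eqref{eq:smith}, $f_*$ identifies its reduction modulo $2$ with $E/2E$.

By Donaldson's theorem~\cite{Don}, $E$ has an orthonormal basis $e_1,\dots,e_k$. Since $\mathrm{GL}_k(\Z)\to\mathrm{GL}_k(\Z/2)$ is onto, we may choose $y_1,\dots,y_k\in L$ that give a basis of $L/f^!E$ and satisfy $f_*y_j\equiv e_j$ modulo $2E$. After subtracting elements of $f^!E$, we have $f_*y_j=e_j$. The classes $x_i=f^!e_i$ and $y_j$ form a basis of $L$ with $x_i\cdot x_j=2\delta_{ij}$ and $x_i\cdot y_j=\delta_{ij}$, as required.

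Finally, let $Z$ be the double cover of the deleted ball, branched along a pushed-in Seifert surface. In the boundary of this ball the knot appears as $\ol K$, so $\sigma(Z)=-\sigma(K)$. The closed manifold $X\cup Z$ is a double cover of $W$ branched along a null-homologous surface. Its signature is $2k$ by the $G$-signature theorem, so $\sigma(X)=2k+\sigma(K)$.
\end{proof}

\section{Plumbings of knotted annuli}\label{sec:lattice}

\subsection{A lattice associated with a slice disk}
For the knots $K(J,a;J',b)$, the manifold $X\cup Z$ above is indefinite. We remove its negative part algebraically. We allow connected sums, which will be needed for Theorem~\ref{thm:topslice}(2).

Let $K=\#_{s=1}^gK(J_s,a_s;J'_s,b_s)$. Choose vectors $z_s\in\Z^{r_s}$ with $|z_s|^2=b_s$, where the first coordinate of $z_1$ is $1$. Let $\hat z_1$ be $(z_1,-z_1)$ with its first coordinate deleted, and let $\hat z_s=(z_s,-z_s)$ for $s\geq2$. Put $r=\sum r_s$. For $x\in\bigoplus_sz_s^\perp\subseteq\Z^r$, let $\phi(x)$ denote the first coordinate of $x$.

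\begin{proposition}\label{prop:lattice}
Suppose that $\hat z_s$ $\delta_s$-dominates $J_s'\#J_s'$ for each $s$, and put $\delta=\sum\delta_s$. Let $K$ be $H$-slice in a positive manifold with $b_2=k$. Then there is a positive definite unimodular lattice $\Lambda$ of rank $2(k+r)$, with an isometric involution $\rho$, for which the following hold.
\begin{enumerate}
\item The sublattice $\Lambda^-=\ker(1+\rho)$ has rank $k+r$. The Gram determinant of any $k+r$ of its vectors is $2^{k+r}$ times a rational square.
\item There is a vector $v\in\Lambda$ with $v^2=2a_1+1$ that $\delta$-dominates $J_1\#J_1$. The vector $u=v-\rho v$ has $u^2=8a_1+2$.
\item There is a homomorphism $\iota\colon\bigoplus_sz_s^\perp\to\Lambda^-$ with $\iota(x)\cdot\iota(y)=2x\cdot y$ and $u\cdot\iota(x)=2\phi(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Form $M=X\cup Z$ as in Section~\ref{sec:cover}, using the boundary connected sum of the plumbed Seifert surfaces. Put $H=H_2(M)/\mathrm{Tors}$, and let $\rho$ act on $H$ by the covering involution.

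\setcounter{step}{0}
\begin{step}Traces in the branched cover.\end{step}

By the construction of Akbulut and Kirby~\cite{AK}, $Z$ is a $2$-handlebody with one handle for each band. The attaching circle is the double of the core of the band, and its framing is twice that of the band. Recall that the surface is mirrored when seen from the deleted ball. The $s$th summand thus contributes a Hopf link, split from the other summands. One component is tied in $J_s\#J_s$ and has framing $2a_s$. The other is tied in $\ol{J_s'\#J_s'}$ and has framing $-2b_s$. The corresponding classes $A_s,B_s\in H$ can be oriented so that
\[A_s^2=2a_s,\qquad B_s^2=-2b_s,\qquad A_s\cdot B_s=1.\]
We have $b_1(M)=0$, $b^+(M)=2k+g$ and $b^-(M)=g$. Since the quotient of $Z$ is a ball, $\rho$ negates $A_s$ and $B_s$. The invariant part of $H\otimes\Q$ has the orthogonal basis $f^!e_1,\dots,f^!e_k$, whose members have square $2$.

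Unlink the first Hopf link by a blow-up with framing $+1$, and let $e$ be the new class. Then $M\#\CP^2$ contains disjoint traces
\[N_{2a_1+1}(J_1\#J_1)\quad\text{and}\quad N_{-n_s}(\ol{J_s'\#J_s'}),\ \ 1\leq s\leq g,\]
where $n_1=2b_1-1$ and $n_s=2b_s$ for $s\geq2$. Their classes are $A_1+e$, $\hat B_1=B_1-e$, and $\hat B_s=B_s$ for $s\geq2$. Note that $n_s=|\hat z_s|^2$.

\begin{step}The lattice.\end{step}

Let $\Gamma=H\oplus\bigoplus_s(\Z^{r_s}\oplus\Z^{r_s})$, and extend $\rho$ by exchanging the two copies of each $\Z^{r_s}$. Identify $e$ with the first basis vector of the first copy of $\Z^{r_1}$. Put
\[S_s=B_s-(z_s,-z_s)=\hat B_s-\hat z_s.\]
Then $\rho S_s=-S_s$, $S_s\cdot S_t=0$ and $A_s\cdot S_t=\delta_{st}$. So the classes $A_s,S_s$ span an even unimodular sublattice $\Pi$, with $b^+=b^-=g$, on which $\rho=-1$. Its orthogonal complement $\Lambda$ is positive definite and unimodular of rank $2(k+r)$.

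The invariant parts of $\Lambda\otimes\Q$ and $\Gamma\otimes\Q$ agree, and have an orthogonal basis of $k+r$ vectors of square $2$. Since $\det\Lambda=1$, assertion (1) follows.

Let $\mathrm{pr}\colon\Gamma\to\Lambda$ be the orthogonal projection, which commutes with $\rho$. If $x$ is orthogonal to every $S_s$, then $x-\mathrm{pr}(x)$ lies in the span of the $S_s$. Hence $\mathrm{pr}$ preserves products between such vectors. These vectors include $A_1+e$, its image under $\rho$, and $(x,-x)$ for $x\in\bigoplus z_s^\perp$. Define
\[v=\mathrm{pr}(A_1+e),\qquad\iota(x)=\mathrm{pr}(x,-x).\]
Then $u=\mathrm{pr}(2A_1+e-\rho e)$, and the products in (2) and (3) are immediate.

\begin{step}Domination.\end{step}

Let $c\in\Lambda$ be characteristic, with $|c\cdot v|\leq v^2$. Since $\Pi$ is even, $\hat c=c+2\sum\ell_sS_s$ is characteristic in $\Gamma$ for any integers $\ell_s$. It satisfies
\[\hat c^2=c^2,\qquad\hat c\cdot(A_1+e)=c\cdot v,\qquad\hat c\cdot S_s=0.\]
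As $S_s\cdot\hat B_t=-n_s\delta_{st}$, we can choose the $\ell_s$ so that $|\hat c\cdot\hat B_s|\leq n_s$ for all $s$.

Write $\hat c=c_0+\sum c_s$, where $c_0\in H\oplus\Z e$ and $c_s$ lies in the standard lattice $\Z^{\hat r_s}$ containing $\hat z_s$. Then $c_0\cdot\hat B_s=c_s\cdot\hat z_s$. Apply Proposition~\ref{prop:traces} to $c_0$ and $M\#\CP^2$, and then use the hypothesis on the $\hat z_s$. Since $\sum\hat r_s=2r-1$, we obtain
\[8V_{(v^2-|c\cdot v|)/2}(J_1\#J_1)\leq c_0^2-(2k+1)+\sum_s(c_s^2-\hat r_s+8\delta_s)=c^2-\rk\Lambda+8\delta.\qedhere\]
\end{proof}

\subsection{Vectors that dominate sums of torus knots}
The next lemma is the reason for using the knots $T_w$. It says that $8V_j+4j$ comes close to its minimum only at very special values of $j$.

\begin{lemma}\label{lem:valleys}
Let $w\in\Z_{>0}^m$ and $j,C\geq0$. If $8V_j(T_w\#T_w)+4j\leq2|w|^2+C$, then
\[2j=\eta_0+\eta_1w_1+\dots+\eta_mw_m\]
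for some integers $\eta_i$ with $|\eta_i|\leq C+2m$.
\end{lemma}

\begin{proof}
Consider first $T_{n,n+1}$, of genus $g=n(n-1)/2$. Its semigroup consists of the integers in the intervals $[\ell n,\ell n+\ell]$ for $\ell\geq0$. Let $R$ be the counting function, and put $\psi(x)=8R(x)+4(g-x)$. For $0\leq\ell\leq n-1$ we have $R(\ell n)=\ell(\ell+1)/2$, and so
\[\psi(\ell n)=n^2-1+y^2,\qquad\text{where }y=n-1-2\ell.\]
The difference $\psi(x+1)-\psi(x)$ is $4$ if $x$ lies in the semigroup, and $-4$ otherwise. Thus $\psi$ decreases up to $x=0$ and increases from $x=(n-1)n$ onward. Between consecutive multiples of $n$ in the remaining range, it first increases and then decreases. So for each $x$ there is an $\ell$ as above with $\psi(x)=\psi(\ell n)+4|x-\ell n|$. Equivalently, for each $i\in\Z$ there is an integer $y$ with
\[8R(g-i)+4i=n^2-1+y^2+2|2i-yn|.\]

Apply this to each term of a minimizing decomposition $j=j_1+\dots+j_{2m}$ in \eqref{eq:BL}, writing $w_{m+i}=w_i$. We obtain integers $y_i$ with
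\[\sum_{i=1}^{2m}\big(y_i^2+2|2j_i-y_iw_i|\big)\leq C+2m.\]
Take $\eta_i=y_i+y_{m+i}$ for $1\leq i\leq m$, and $\eta_0=\sum(2j_i-y_iw_i)$.
\end{proof}

For parameters $p=(p_1,\dots,p_d)$ in $[\mu,2\mu]$, put $\pi_0=1$ and $\pi_i=p_1\cdots p_i$. Define
\[w(p)=(\pi_0,\pi_1,\dots,\pi_d),\qquad w^\circ(p)=(\pi_1,\dots,\pi_d).\]
We allow $d=0$ in the first of these.

\begin{proposition}\label{prop:rigid}
Let $p$ be generic. In Proposition~\ref{prop:lattice}, suppose that $k$, $r$ and $\delta$ are bounded, and that $J_1=T_w$ and $a_1=|w|^2$, where $w=w(p)$ or $w=w^\circ(p)$. Then
\[2u=\pi_0t_0+\dots+\pi_dt_d\]
for mutually orthogonal vectors $t_i\in\Lambda^-$. We have $t_i^2=32$ for $i\geq1$. We have $t_0^2=40$ if $w=w(p)$, and $t_0^2=8$ if $w=w^\circ(p)$.
\end{proposition}

\begin{proof}
Call an integer \emph{special} if it is a combination of $\pi_0,\dots,\pi_d$ with bounded integer coefficients. We first show that $y\cdot v$ is special whenever $y\in\Lambda$ has bounded length and $v-y$ is characteristic.

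Replacing $y$ by $-y$ if necessary, assume that $y\cdot v\geq0$. If $y\cdot v>v^2$, then $|v|<|y|$, so $y\cdot v$ is bounded. Otherwise apply the domination inequality to $c=v-y$. With $j=y\cdot v/2$, it gives
\[8V_j(T_w\#T_w)+4j\leq v^2+y^2+8\delta=2|w|^2+1+y^2+8\delta.\]
So $y\cdot v$ is special by Lemma~\ref{lem:valleys}.

There are finitely many positive definite unimodular lattices of each rank \cite[Chapter~II]{MH}. Hence $\Lambda$ has a basis $\{\epsilon_l\}$ such that both it and its dual basis $\{\epsilon_l^*\}$ consist of vectors of bounded length. Choose $y$ with coordinates in $\{0,1\}$ such that $v-y$ is characteristic. Applying the above to $y$ and to $y+2\epsilon_l$ shows that each $2\epsilon_l\cdot v$ is special. Therefore
\[2v=\sum_l(2\epsilon_l\cdot v)\epsilon_l^*=\sum_i\pi_it_i'\]
for vectors $t_i'\in\Lambda$ of bounded length. Put $t_i=t_i'-\rho t_i'$. Then $2u=\sum\pi_it_i$, and so
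\[\sum_{i,j}(t_i\cdot t_j)\pi_i\pi_j=32|w|^2+8.\]
Both sides are polynomials in $p$ of bounded degree with bounded coefficients. As $p$ is generic, they agree as polynomials. The monomials $\pi_i\pi_j$ with $i\leq j$ are distinct, and comparing their coefficients finishes the proof.
\end{proof}

\begin{lemma}\label{lem:digits}
In the situation of Proposition~\ref{prop:rigid}, let $\mu\geq5$, let $h\in\Lambda^-$, and put $\kappa=\max(|h|,|u\cdot h|)$. There are integers $\theta_0,\dots,\theta_d$ with $\theta_0=2u\cdot h$ and $|\theta_i|\leq9\kappa/\mu$ for $i\geq1$, such that
\[t_i\cdot h=\theta_i-p_{i+1}\theta_{i+1}\quad(0\leq i<d),\qquad t_d\cdot h=\theta_d.\]
\end{lemma}

\begin{proof}
The integers $\theta_i=\sum_{l\geq i}(\pi_l/\pi_i)\,t_l\cdot h$ satisfy the stated equations. We have $|t_i\cdot h|\leq7\kappa$ and $|\theta_0|\leq2\kappa$. If $|\theta_i|\leq2\kappa$, then $|\theta_{i+1}|\leq9\kappa/\mu\leq2\kappa$, so the bounds follow by induction.
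\end{proof}

\section{Genus one knots}\label{sec:main}

We now restate and prove the main theorem. The parameters for the two bands are taken from the same interval $[\mu,2\mu]$, so that one argument applies to both $K$ and $\ol K$.

\begin{reptheorem}{thm:main}
For all $m,n\in\{1,2,\dots,\infty\}$ there is a knot $K$ of Seifert genus one with $\ucp(K)=m$ and $\ucpbar(K)=n$. Moreover, $K$ is not $H$-slice in any positive manifold with $b_2<m$, and $\ol K$ is not $H$-slice in any positive manifold with $b_2<n$.
\end{reptheorem}

\begin{proof}
Suppose first that $m$ and $n$ are finite. Choose generic parameters
\[(p,q)=(p_1,\dots,p_{m-1},q_1,\dots,q_{n-1}).\]
Put $w=w(p)\in\Z^m$ and $z=w(q)\in\Z^n$, and let
\[K=K(T_w,|w|^2;T_z,|z|^2).\]
By \eqref{eq:upper}, $\ucp(K)\leq m$ and $\ucpbar(K)\leq n$. Mirroring exchanges the roles of $p$ and $q$. So it suffices to reach a contradiction when $K$ is $H$-slice in a positive manifold with $b_2=k<m$.

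\setcounter{step}{0}
\begin{step}A Gram determinant that must be a square.\end{step}

Take $g=1$ and $z_1=z$ in Proposition~\ref{prop:lattice}. The coordinate deleted from $(z,-z)$ corresponds to the unknot $T_{1,2}$, so $\hat z_1$ $0$-dominates $T_z\#T_z$ by Example~\ref{ex:dominate}. We obtain a lattice $\Lambda^-$ of rank $k+n\leq m+n-1$. It contains the vectors $t_0,\dots,t_{m-1}$ of Proposition~\ref{prop:rigid}. Writing $e_0,\dots,e_{n-1}$ for the standard basis of $\Z^n$, it also contains
\[h_j=\iota(e_j-q_je_{j-1}),\qquad1\leq j\leq n-1.\]
Let $G$ be the Gram matrix of these $m+n-1$ vectors. If $k<m-1$, then $\det G=0$. If $k=m-1$, then Proposition~\ref{prop:lattice}(1) applies. In either case,
\begin{equation}\label{eq:square}
2^{m+n-1}\det G\ \text{ is a square.}
\end{equation}

The $t$-block of $G$ is $\mathrm{diag}(40,32,\dots,32)$. The $h$-block is tridiagonal, with $h_j^2=2(q_j^2+1)$ and $h_j\cdot h_{j+1}=-2q_{j+1}$. Both $|h_j|$ and $|u\cdot h_j|$ are at most $4\mu$. Lemma~\ref{lem:digits} therefore gives
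\[t_i\cdot h_j=\theta_{i,j}-p_{i+1}\theta_{i+1,j},\]
where the last term is omitted for $i=m-1$. Here $\theta_{0,1}=-4q_1$, and $\theta_{0,j}=0$ for $j>1$. The remaining coefficients form an integer matrix $\Theta=(\theta_{i,j})_{i,j\geq1}$ with entries of absolute value at most $36$.

For each of the finitely many such matrices $\Theta$, these formulas define a symmetric matrix $G_\Theta$ of polynomials in the variables $p$ and $q$. Put $f_\Theta=2^{m+n-1}\det G_\Theta$.

\begin{step}No $f_\Theta$ is a square in $\Q[p,q]$.\end{step}

Suppose that $\Theta$ is zero or empty. At $p=q=0$, the matrix $G_\Theta$ is $\mathrm{diag}(40,32,\dots,32,2,\dots,2)$. Then $f_\Theta(0,0)$ is $5$ times a power of $2$, which is not a rational square.

Suppose instead that $\theta_{i,j}\neq0$ for some $i,j\geq1$. We show that $f_\Theta$ is negative at some real point. Set $p=0$, set every $q_l$ equal to a real number $Q$, and divide the rows and columns of the $h_l$ by $Q$. As $Q\to\infty$, the result tends to the direct sum of $\left[\begin{smallmatrix}40&-4\\-4&2\end{smallmatrix}\right]$ and a positive diagonal matrix. So we may fix $Q$ for which $G_\Theta$ is positive definite.

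Now vary $p_i$ alone. It occurs only in the off-diagonal entries of the row and column of $t_{i-1}$. These entries form a vector $\xi$, which is a nonconstant affine function of $p_i$. Deleting that row and column leaves a constant positive definite matrix $G'$. Hence
\[\det G_\Theta=\det G'\cdot\big(t_{i-1}^2-\xi^T(G')^{-1}\xi\big)\longrightarrow-\infty\qquad\text{as }p_i\to\infty.\]

By Theorem~\ref{thm:HIT}, none of the numbers $f_\Theta(p,q)$ is a square for generic $(p,q)$. This contradicts \eqref{eq:square} and proves the theorem for finite $m$ and $n$.

\begin{step}Infinite values.\end{step}

Let $m<\infty$ and $n=\infty$. Take $K=K(T_w,|w|^2;T_{2,3},1)$, with $w=w(p)$ as before. Again $\ucp(K)\leq m$. For $z_1=(1)$, the vector $\hat z_1$ $1$-dominates $T_{2,3}\#T_{2,3}$ by Example~\ref{ex:dominate}. The argument for $n=1$ now applies with $\delta=1$, and shows that $K$ is not $H$-slice in a positive manifold with $b_2<m$.

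Suppose that $\ol K=K(T_{2,3},1;T_w,|w|^2)$ is $H$-slice in some positive manifold. Proposition~\ref{prop:lattice} with $z_1=w$ gives a vector $v\in\Lambda$ of square $3$ that $0$-dominates $T_{2,3}\#T_{2,3}$. Let $c$ be a shortest characteristic vector of $\Lambda$. Elkies' theorem~\cite{Elk} says that $c^2\leq\rk\Lambda$, and comparison with $c\pm2v$ shows that $|c\cdot v|\leq3$. Domination forces $V_0$ or $V_1$ of $T_{2,3}\#T_{2,3}$ to vanish, which is false. The case $m=\infty$, $n<\infty$ follows by mirroring.

Finally let $m=n=\infty$. Let $K$ bound a plumbing of two annuli, each with core $T_{2,3}$ and framing $+1$. Then $\sigma(K)=2$, so $K$ is $H$-slice in no positive manifold by Theorem~\ref{thm:cover}. The trefoil has maximal Thurston--Bennequin number $1$, so each annulus is quasipositive~\cite{Rud95}, and hence so is the plumbing~\cite{Rud98}. Thus $\tau(K)=1$ by~\cite{LivTau}. A knot that is $H$-slice in a positive manifold has $\tau\geq0$ \cite[Theorem~1.1]{OStau}, which rules out $\ol K$.
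\end{proof}

\section{Comparing topological and smooth slicing}\label{sec:top}

The Whitehead double $D$ is a reversible genus one knot with $\tau(D)=1$ and $\ucp(D)=1$. It has Alexander polynomial one, so it is topologically slice \cite[Theorem~11.7B]{FQ}.

We need two results of Sato \cite[Theorems~1.2 and~1.5]{Sato}. Write $L\preceq L'$ if $V_0$ vanishes on the connected sum of $L$ and the concordance inverse of $L'$. This relation is transitive and compatible with connected sum. Sato shows that $L\preceq\#^{g_4(L)}T_{2,3}$ for every knot $L$, and that $T_{2,3}\preceq L$ whenever $L$ has genus one and $\tau(L)=1$. Consequently
\begin{equation}\label{eq:sato}
V_0\big(L\#(\#^{g_4(L)}\ol D)\big)=0\qquad\text{for every knot }L.
\end{equation}

\begin{reptheorem}{thm:topslice}
Let $n\geq1$.
\begin{enumerate}
\item There is a topologically slice knot $K$ of genus one with $\ucp(K)=n$ and $\ucpbar(K)<\infty$.
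\item There is a topologically slice knot $K$ of genus two with $n\leq\ucp(K)<\infty$ and $n\leq\ucpbar(K)<\infty$.
\end{enumerate}
\end{reptheorem}

\begin{proof}
Fix $m\geq1$ and generic parameters $p=(p_1,\dots,p_m)$. Put $w=w^\circ(p)$ and $a=|w|^2$.

\setcounter{step}{0}
\begin{step}The knots.\end{step}

Let $N$ be the genus of $T_w$, so that $g_4(T_w\#T_w)=2N$. Define
\[J'=T_w\#(\#^N\ol D),\qquad K_p=K(T_w,a;J',a+1).\]
By \eqref{eq:upper}, $\ucp(K_p)\leq m$. Resolving the intersection point of the two cores in the two possible ways gives nonseparating curves with framings $0$ and $2$. Each has knot type $\ol{T_w}\#J'$, which is smoothly concordant to $\#^N\ol D$. Apply Lemma~\ref{lem:surger} to the curve with framing $0$. It shows that $K_p$ is topologically slice and that $\ucpbar(K_p)\leq N$.

\begin{step}Choosing $z_1$.\end{step}

By \eqref{eq:sato} we have $V_0(J'\#J')=0$, so every nonzero vector in a standard lattice $0$-dominates $J'\#J'$. We use this freedom to make $z_1^\perp$ contain many short vectors.

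Let $\lambda=\lfloor\sqrt\mu\rfloor$. Expand $a+1=\sum_{j=0}^\ell d_j\lambda^{2j}$ with digits $1\leq d_j\leq\lambda^2$. The length $\ell$ is bounded. By Lagrange's theorem, write $d_j=1+c_{j,1}^2+\dots+c_{j,4}^2$. Let $z_1\in\Z^{r_1}$ have the entries
\[\lambda^j,\ c_{j,1}\lambda^j,\ \dots,\ c_{j,4}\lambda^j\qquad(j=0,\dots,\ell),\]
in this order. Then $r_1$ is bounded, $|z_1|^2=a+1$, and the first entry is $1$. Every other entry is $c$ times an earlier one, for an integer $c$ with $|c|\leq\lambda$. These relations give $r_1-1$ independent vectors of $z_1^\perp$, each of length at most $\sqrt{\mu+1}$.

Suppose now that Propositions~\ref{prop:lattice} and~\ref{prop:rigid} are applied with first summand $K_p$ and this $z_1$. For each of these short vectors $x$, Lemma~\ref{lem:digits} applies to $\iota(x)$ with $\kappa\leq2\sqrt{\mu+1}$. For large $\mu$ it forces $\theta_i=0$ for all $i\geq1$. By linearity,
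\begin{equation}\label{eq:short}
t_0\cdot\iota(x)=4\phi(x)\quad\text{and}\quad t_i\cdot\iota(x)=0\qquad\text{for all }x\in z_1^\perp\text{ and }i\geq1.
\end{equation}

\begin{step}Proof of (1).\end{step}

Take $m=n$, and suppose that $K_p$ is $H$-slice in $\#^k\CP^2$ with $k<m$. Let $e$ be the first basis vector of $\Z^{r_1}$, and note that $e\notin z_1^\perp$. By \eqref{eq:short} and $t_0^2=8$, the Gram matrix of $t_0$ and the image of a basis of $z_1^\perp$ is twice that of $2e$ and the same basis. So these $r_1$ vectors are independent. They are orthogonal to $t_1,\dots,t_m$. Hence $k+r_1=\rk\Lambda^-\geq m+r_1$, a contradiction.

\begin{step}Proof of (2).\end{step}

Take $m=n+2$, let $(p,q)$ be a generic $2m$-tuple, and put $K=K_p\#\ol{K_q}$. This knot has genus two and is topologically slice, and both of its slicing numbers are finite. By symmetry it suffices to show that $\ucp(K)\geq m-2$.

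Suppose that $K$ is $H$-slice in $\#^k\CP^2$ with $k<m-2$. Put $z_2=w^\circ(q)\in\Z^m$. The summand $\ol{K_q}$ has $J_2'=T_{z_2}$ and $b_2=|z_2|^2$. So Proposition~\ref{prop:lattice} applies with $\delta=0$, and $\rk\Lambda^-=k+r_1+m$. For $2\leq j\leq m$, let $h_j$ be the image under $\iota$ of $e_j-q_je_{j-1}\in z_2^\perp$. Then $u\cdot h_j=0$.

As in Section~\ref{sec:main}, Lemma~\ref{lem:digits} shows that the Gram determinant of $t_1,\dots,t_m,h_2,\dots,h_m$ is the value at $(p,q)$ of one of finitely many polynomials. Each of them is nonzero, since the corresponding matrix is positive definite when $p=0$ and the $q_j$ are equal and large. By genericity these $2m-1$ vectors are independent. They are orthogonal to $\iota(z_1^\perp)$, by \eqref{eq:short} and Proposition~\ref{prop:lattice}(3). Therefore
\[k+r_1+m\geq(2m-1)+(r_1-1),\]
which gives $k\geq m-2$, a contradiction.
\end{proof}

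Our last proof uses Fr{\o}yshov's invariant $\mathbf q_3$ of integer homology spheres. We need the following properties, from \cite[Theorem~2]{DLM}.
\begin{itemize}
\item If $U$ is a cobordism from $Y$ to $Y'$ and $H_1(U;\Z)$ has no $2$-torsion, then $-b^+(U)\leq\mathbf q_3(Y')-\mathbf q_3(Y)\leq b^-(U)$.
\item For $j\geq0$, we have $\mathbf q_3(\#^jS^3_1(T_{2,3}))=-j$. Here $S^3_1(T_{2,3})$ is the Poincar\'e sphere with reversed orientation.
\end{itemize}

\begin{reptheorem}{thm:pairs}
For all $0\leq m\leq n\leq\infty$ there is a knot $K$ with $\utop(K)=m$ and $\ucp(K)=n$.
\end{reptheorem}

\begin{proof}
As noted in \cite[Sections~1 and~2]{KMRS}, signatures and crossing changes give $\utop(T_{2,2m+1})=\ucp(T_{2,2m+1})=m$, and both invariants are infinite for $\ol{T_{2,3}}$. If $m<n=\infty$, take $T_{2,2m+1}\#(\#^{m+1}\ol D)$. This knot is topologically concordant to $T_{2,2m+1}$ and has $\tau=-1$.

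For finite $n$, consider $K_j=T_{2,2m+1}\#(\#^jD)$. We have $\utop(K_j)=m$, $\ucp(K_0)=m$ and $\ucp(K_{j+1})\leq\ucp(K_j)+1$. If the sequence $\ucp(K_j)$ is unbounded, it therefore takes every finite value $n\geq m$.

Write $T=T_{2,3}$. The construction of \cite{AK} gives $\Sigma_2(D)=S^3_{1/2}(T\#T)$. A $+1$-framed $2$-handle along a crossing circle gives a positive definite cobordism from $S^3_1(T)$ to $S^3_1(T\#T)$. Another, along a Seifert longitude, leads to $S^3_{1/2}(T\#T)$. Hedden and Kirk~\cite{HK} used cobordisms of this kind for Whitehead doubles. Attaching both handles in each of $j$ summands shows that $\mathbf q_3(\#^j\Sigma_2(D))\leq-j$.

Let $k=\ucp(K_j)$, and let $X$ be the filling of $\Sigma_2(K_j)$ from Theorem~\ref{thm:cover}. The lens space summand $\Sigma_2(T_{2,2m+1})$ of $\partial X$ is an integer surgery on the unknot, so attaching one $2$-handle removes it. The result is a filling $X'$ of $\#^j\Sigma_2(D)$ with $H_1(X';\Z/2)=0$. Hence $j\leq b^+(X')\leq2k+1$, and the sequence is unbounded. When $m=0$ no handle is needed, and we obtain $\ucp(\#^jD)\geq j/2$.
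\end{proof}

\end{document}
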